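# On the optimality of the softmax actor–critic algorithm without projections or forced exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives conditions under which the tabular softmax actor–critic algorithm becomes optimal almost surely in a communicating Markov decision process. The algorithm runs along a single trajectory, with no projection, regularisation or added exploration, and no uniform ergodicity is assumed. For the average reward criterion, the actor steps must be at most a small multiple of $1/n$, and the model must satisfy a nondegeneracy condition. This condition holds for all rewards if the model is unichain, and for almost all rewards otherwise. For the discounted criterion, the rewards are unrestricted, and the actor and the critic may share one time scale. The proof adapts the approach of Saksman and Vihola [*Ann. Appl. Probab.* **20** (2010) 2178–2203], in which stability of an adapted parameter is replaced by an independent bound on its growth.

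## 1. Introduction

The actor–critic method, which goes back to Barto, Sutton and Anderson [4], is a standard way of learning to control a Markov chain with unknown transitions. In its textbook form [24, Chapter 13], it stores action preferences $\theta_n(x,a)$, called the actor, and estimated values $V_n(x)$, called the critic. At each time $n$ it does the following:

1. draw an action $A_n$ with probability proportional to $\exp\theta_n(X_n,\cdot)$, and observe a reward $R_{n+1}$ and the next state $X_{n+1}$;
2. compare the outcome with the critic's prediction, and adjust both tables in proportion to the difference.

Does this rule find an optimal policy? An optimal policy gives some actions probability zero, so $\theta_n$ must in general diverge. As it does, some states may be visited ever more rarely, and the chain may split into nearly closed classes. The usual hypotheses of stochastic approximation, a bounded parameter and uniform ergodicity, are therefore both unavailable.

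Earlier work modifies the algorithm or obtains a weaker conclusion. In the softmax scheme of Konda and Borkar [11], the preferences are projected onto a box and the states must be updated comparably often. Bhatnagar et al. [7] also project. Konda and Tsitsiklis [12] and Wu et al. [26] assume uniform ergodicity and obtain stationarity rather than optimality. Zhang, Tachet des Combes and Laroche [28] prove global optimality using a regulariser and an exploratory behaviour policy. Hu, Ji and Telgarsky [10] and Ganesh and Aggarwal [9] weaken the mixing assumptions for natural actor–critic methods that collect long batches between actor updates.

More is known when no critic has to be learnt. Exact discounted softmax gradient ascent is globally convergent if every state receives enough weight [1, 15, 18]. So is exact projected ascent for the average reward in ergodic models [13]. Closest to our question, Mei et al. [17] and Robertson et al. [22] prove almost sure optimality without forced exploration for bandits and finite-horizon problems, where unbiased returns are available. To our knowledge, the question has remained open for the unmodified online actor–critic algorithm.

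Our main result, Theorem 12, shows that the average reward collected by this algorithm converges almost surely to the optimum, under the conditions described in the abstract. Theorem 13 proves optimality for the discounted criterion in every communicating model.

The plan of the proof comes from the analysis of the adaptive Metropolis algorithm by Saksman and Vihola [23]. They observed that the Poisson equation method [3, 14] tolerates ergodicity constants that deteriorate like a small power of $n$. A crude growth bound for the parameter, proved independently of any averaging, is then enough. Younes [27] had earlier used small gains to a similar effect. Section 3 proves the averaging result that we need, and Section 4 proves the growth bounds. Together they reduce the algorithm to an exact gradient flow. In Section 5 we show that this flow is globally convergent, although the chain it controls degenerates. Section 6 contains the results for the algorithm.

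## 2. Framework and notation

The state space $\mathbb X$ has $N$ elements and the action space $\mathbb A$ has $K$ elements. Given the past and $(X_n,A_n)=(x,a)$, the pair $(R_{n+1},X_{n+1})\in[0,1]\times\mathbb X$ has a law depending only on $(x,a)$. The mean reward is $r(x,a)$ and the transition probability is $p(y|x,a)$. We call $y$ a *successor* of $x$ if $p(y|x,a)>0$ for some $a$. Throughout, the model is **communicating**: the successor graph is strongly connected.

For $\theta\in\mathbb R^{\mathbb X\times\mathbb A}$, let
$$\pi_\theta(a|x):=\frac{e^{\theta(x,a)}}{Z_\theta(x)},\qquad Z_\theta(x):=\sum_b e^{\theta(x,b)}.$$
The algorithm starts from deterministic values at time $1$. It draws $A_n\sim\pi_{\theta_n}(\cdot|X_n)$ and sets
$$V_{n+1}=V_n+\alpha_n\delta_n\mathbf 1_{X_n},\qquad \theta_{n+1}=\theta_n+\beta_n\delta_n\psi_n. \tag{1}$$
Here $\alpha_n\in(0,1]$ and $\beta_n>0$ are deterministic, and
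$$\psi_n(x,a):=\mathbf 1\{X_n=x\}\big(\mathbf 1\{A_n=a\}-\pi_{\theta_n}(a|x)\big).$$
The *average reward algorithm* has $\bar R_1\in[0,1]$ and
$$\delta_n=R_{n+1}-\bar R_n+V_n(X_{n+1})-V_n(X_n),\qquad \bar R_{n+1}=\bar R_n+\alpha_n(R_{n+1}-\bar R_n). \tag{2}$$
The *discounted algorithm* has $\gamma\in[0,1)$, $H:=(1-\gamma)^{-1}$, $V_1\in[0,H]^{\mathbb X}$ and
$$\delta_n=R_{n+1}+\gamma V_n(X_{n+1})-V_n(X_n). \tag{3}$$

The row sums $\sum_a\theta_n(x,a)$ are conserved and do not affect the policy, so we take them to be zero. Then $Z_{\theta_n}\ge1$, and a row that is bounded below is bounded. We write $\mathbb E_n$ for expectation given the history just before $A_n$ is drawn, and $|\cdot|$ for the Euclidean norm.

The policy $\pi_\theta$ induces an irreducible transition matrix $P_\theta$ with stationary law $d_\theta$, and a mean reward $r_\theta(x)$. Set
$$\mu_\theta(x,a):=d_\theta(x)\pi_\theta(a|x),\qquad J(\theta):=\mu_\theta\cdot r.$$
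For $\varphi:\mathbb X\to\mathbb R$, let $\mathcal G_\theta\varphi$ be the unique solution $u$ of the Poisson equation
$$u-P_\theta u=\varphi-d_\theta(\varphi),\qquad \textstyle\sum_xu(x)=0.$$
The relative value is $h_\theta:=\mathcal G_\theta r_\theta$, and the advantage is
$$\mathcal A_\theta(x,a):=r(x,a)-J(\theta)+\sum_yp(y|x,a)h_\theta(y)-h_\theta(x).$$
Note that $\sum_a\pi_\theta(a|x)\mathcal A_\theta(x,a)=0$. If $\nu$ is a stationary state–action law of any policy, then
$$\nu\cdot\mathcal A_\theta=\nu\cdot r-J(\theta). \tag{4}$$
Taking $\nu=\mu_{\theta'}$ and differentiating at $\theta'=\theta$ gives the policy gradient formula
$$\nabla J(\theta)(x,a)=\mu_\theta(x,a)\mathcal A_\theta(x,a). \tag{5}$$
We also use the Dirichlet form
$$\mathcal D_\theta(u):=\sum_xd_\theta(x)u(x)(u-P_\theta u)(x)=\frac12\sum_{x,y}d_\theta(x)P_\theta(x,y)\big(u(y)-u(x)\big)^2.$$

Let $\Pi$ be the set of deterministic policies $f$ that have exactly one recurrent class, denoted by $\mathbb X_f$. We identify $f$ with the vector $(\mathbf 1\{f(x)=a\})_{x,a}$. Its stationary state–action law is $\nu_f$, and its gain is $\rho_f:=\nu_f\cdot r$. Put
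$$J_*:=\min_{f\in\Pi}\rho_f,\qquad J^*:=\max_{f\in\Pi}\rho_f.$$
In a communicating model, $J^*$ is the optimal average reward. Indeed, some deterministic policy is optimal [20], and all states can be steered into one of its recurrent classes.

The next two lemmas are proved in Appendix A.

**Lemma 1.** *There are constants $W_f>0$ such that*
$$\mu_\theta=\sum_{f\in\Pi}q_\theta(f)\nu_f,\qquad q_\theta(f):=\frac{W_fe^{\theta\cdot f}}{\sum_{f'}W_{f'}e^{\theta\cdot f'}}.$$
*The functions $\log q_\theta(f)$ and $\log\mu_\theta(x,a)$ are Lipschitz in $\theta$. The gradient $\nabla J(\theta)=\sum_fq_\theta(f)(\rho_f-J(\theta))f$ is bounded and $N$-Lipschitz.*

**Lemma 2.** *There is $C\ge1$ such that, whenever $\|\theta\|_\infty,\|\theta'\|_\infty\le M$ and $\sum_xu(x)=0$,*
$$\mathcal D_\theta(u)\ge C^{-1}e^{-2NM}|u|^2,\qquad \|\mathcal G_\theta\|\le Ce^{2NM},\qquad \|\mathcal G_\theta-\mathcal G_{\theta'}\|\le Ce^{4NM}|\theta-\theta'|.$$

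## 3. Averaging for a sequentially constrained actor

This section concerns the average reward algorithm under the following assumptions.

- **(A1)** $\alpha_n=\alpha n^{-\eta}$, with $\alpha\in(0,1]$ and $\eta\in(1/2,1)$.
- **(A2)** $(\beta_n)$ is nonincreasing, $t_n:=\sum_{k<n}\beta_k\to\infty$, and $\beta_n\le c/n$ for all large $n$.
- **(A3)** There is a deterministic $M$ such that $\|\theta_n\|_\infty\le\varepsilon\log n+M$ for all $n$.

Assumption (A3) plays the role of the growing constraint sets of [23]. We verify it in Section 4.

**Theorem 3.** *There is $\varepsilon_0=\varepsilon_0(N,\eta)>0$ with the following property. Suppose (A1)–(A3) hold with $\varepsilon<\varepsilon_0$ and $c<(1-\eta)/(4N)$. Then, almost surely,*
$$\frac1n\sum_{k=1}^n\big(R_{k+1}-J(\theta_k)\big)\to0, \tag{6}$$
*and there is a solution $\vartheta$ of $\dot\vartheta=\nabla J(\vartheta)$ such that $|\theta_n-\vartheta(t_n)|=O(e^{-t_n})$.*

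Two auxiliary results precede the proof. We write $Y_n\lesssim Y_n'$, or $Y_n=\tilde O(Y'_n)$, if $|Y_n|\le Cn^{\kappa\varepsilon}Y_n'$, where $C$ is deterministic and $\kappa$ depends only on $N$. Only finitely many such exponents occur, and $\varepsilon_0$ is chosen small relative to all of them. We abbreviate $P_n:=P_{\theta_n}$, and similarly $d_n$, $h_n$, $J_n$ and $\mathcal G_n$.

Since $\bar R_n\in[0,1]$, the updated value $V_{n+1}(X_n)$ is within $\alpha_n$ of a convex combination of entries of $V_n$. Thus $\|V_{n+1}\|_\infty\le\|V_n\|_\infty+\alpha_n$. Without using (A3), we obtain
$$\|V_n\|_\infty+|\delta_n|\le Cn^{1-\eta},\qquad |\theta_{n+1}-\theta_n|\le C\alpha_n. \tag{7}$$

**Lemma 4.** *Assume (A1)–(A3), and let $\varphi_n:\mathbb X\to\mathbb R$ be adapted. Then*
$$\varphi_n(X_n)-d_n(\varphi_n)=U_n-U_{n+1}+M_{n+1}+\tilde O\big(|\varphi_{n+1}-\varphi_n|+\alpha_n|\varphi_n|\big),$$
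*where $(U_n)$ is adapted, $\mathbb E_nM_{n+1}=0$ and $|U_n|+|M_{n+1}|\lesssim|\varphi_n|$.*

*Proof.* Put $u_n:=\mathcal G_n\varphi_n$, $U_n:=u_n(X_n)$ and $M_{n+1}:=u_n(X_{n+1})-P_nu_n(X_n)$. By the Poisson equation, the remainder is $(u_{n+1}-u_n)(X_{n+1})$. Since
$$u_{n+1}-u_n=\mathcal G_{n+1}(\varphi_{n+1}-\varphi_n)+(\mathcal G_{n+1}-\mathcal G_n)\varphi_n,$$
the bounds follow from Lemma 2, (A3) and (7). ∎

Let $u^\circ$ denote $u$ minus its arithmetic mean. The errors of the critic are
$$e_n:=V_n^\circ-h_n,\qquad \bar e_n:=\bar R_n-J_n,\qquad w_n:=(e_n,\bar e_n).$$

**Proposition 5.** *Under (A1)–(A3) with $\varepsilon<\varepsilon_0$, we have $\mathbb E|w_n|^2\lesssim n^{\eta-1}$.*

*Proof.* Write
$$\delta_n=\delta_n^*+e_n(X_{n+1})-e_n(X_n)-\bar e_n,\qquad \delta_n^*:=R_{n+1}-J_n+h_n(X_{n+1})-h_n(X_n). \tag{8}$$
Then $\mathbb E_n\delta_n^*=0$ and $\delta_n^*\lesssim1$. Hence $|\theta_{n+1}-\theta_n|\lesssim n^{-1}(1+|w_n|)$. By Lemmas 1 and 2, the increments of $h_n$ and $J_n$ obey the same bound. Therefore
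$$\begin{aligned}
e_{n+1}&=e_n+\alpha_n\delta_n\mathbf 1_{X_n}^\circ+\tilde O\big(n^{-1}(1+|w_n|)\big),\\
\bar e_{n+1}&=\bar e_n+\alpha_n(R_{n+1}-J_n-\bar e_n)+\tilde O\big(n^{-1}(1+|w_n|)\big).
\end{aligned}$$
In particular, $|w_{n+1}-w_n|\lesssim\alpha_n(1+|w_n|)$.

By Lemma 2, we can choose $\lambda_n=C^{-1}n^{-2N\varepsilon}\le1$ so that $\mathcal D_{\theta_n}(e_n)\ge\lambda_n|e_n|^2$. Define
$$Q_n:=|e_n|^2+\lambda_n^{-1}\bar e_n^2\ge|w_n|^2.$$
As $\alpha_n^2\le n^{-1}$ and $\lambda_{n+1}^{-1}-\lambda_n^{-1}\lesssim n^{-1}$, expanding the squares gives
$$\mathbb E_nQ_{n+1}=Q_n+\alpha_n\varphi_n(X_n)+\tilde O\big(n^{-1}(1+Q_n)\big),$$
where
$$\varphi_n(x):=2e_n(x)\big[(P_ne_n-e_n)(x)-\bar e_n\big]+2\lambda_n^{-1}\bar e_n\big[r_{\theta_n}(x)-J_n-\bar e_n\big].$$
The stationary mean of this function satisfies
$$d_n(\varphi_n)\le-2\lambda_n|e_n|^2+2|e_n||\bar e_n|-2\lambda_n^{-1}\bar e_n^2\le-\lambda_nQ_n.$$
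Moreover, $\varphi_n$ is a quadratic polynomial in $w_n$. By (7), its coefficients are $\tilde O(1)$ and have increments $\tilde O(\alpha_n)$. Hence $|\varphi_n|\lesssim1+Q_n$ and $|\varphi_{n+1}-\varphi_n|\lesssim\alpha_n(1+Q_n)$.

Apply Lemma 4 to $(\varphi_n)$ and set $Q_n':=Q_n+\alpha_nU_n$. Using $\alpha_n-\alpha_{n+1}\le n^{-1}$, we get
$$Q_n'-Q_n\lesssim\alpha_n(1+Q_n),\qquad \mathbb E_nQ'_{n+1}\le Q_n'-\alpha_n\lambda_nQ_n+\tilde O\big(n^{-1}(1+Q_n)\big).$$
For small $\varepsilon$ and large $n$, the error terms proportional to $Q_n$ are absorbed by half of the negative term. This leaves
$$\mathbb EQ'_{n+1}\le\big(1-\tfrac12\alpha_n\lambda_n\big)\mathbb EQ_n'+Cn^{\kappa\varepsilon-1}.$$
Here $\alpha_n\lambda_n$ is a multiple of $n^{-\eta-2N\varepsilon}$, and $\eta+2N\varepsilon<1$. Induction therefore gives $\mathbb EQ_n'\le C'n^{\kappa\varepsilon-1}/(\alpha_n\lambda_n)$. Finally, $Q_n\le2Q_n'+\tilde O(\alpha_n)$ for large $n$, and $\alpha_n\le n^{\eta-1}$. ∎

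*Proof of Theorem 3.* Lemma 4 with $\varphi_n=r_{\theta_n}$ gives
$$R_{n+1}-J_n=U_n-U_{n+1}+M_{n+1}+\tilde O(\alpha_n),$$
where $U_n$ and the martingale difference $M_{n+1}$ are $\tilde O(1)$. For small $\varepsilon$, the series $\sum_nn^{-1}(R_{n+1}-J_n)$ thus converges almost surely. Kronecker's lemma yields (6).

Next, let $\xi_n:=\theta_{n+1}-\theta_n-\beta_n\nabla J(\theta_n)$. We have $\mathbb E_n[\delta_n^*\psi_n]=F_{\theta_n}(X_n)$, where $F_\theta(x)$ equals $\pi_\theta(\cdot|x)\mathcal A_\theta(x,\cdot)$ in row $x$ and vanishes elsewhere. By (5), $d_\theta(F_\theta)=\nabla J(\theta)$. Using (8), and Lemma 4 in each coordinate, we obtain
$$\xi_n=\beta_n\big[U_n-U_{n+1}+M_{n+1}+\tilde O(\alpha_n+|w_n|)\big],$$
with new terms $U_n,M_{n+1}=\tilde O(1)$ and $\mathbb E_nM_{n+1}=0$.

Put $\sigma:=(1-\eta)/4$, and let $\varepsilon$ be so small that $\kappa\varepsilon<\sigma$. Then $\sum_nn^\sigma\xi_n$ converges almost surely, for the following reasons.

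- The martingale part is bounded in $L^2$.
- The last part is absolutely summable in $L^1$, by Proposition 5.
- The telescoping part converges by summation by parts, since $(\beta_n)$ is monotone and $O(1/n)$.

Abel summation now gives $\sum_{k\ge n}\xi_k=O(n^{-\sigma})$.

We finish with a standard shadowing argument; compare [6]. Let $\tilde\theta$ be the piecewise linear path with $\tilde\theta(t_n)=\theta_n+\sum_{k\ge n}\xi_k$. On $(t_n,t_{n+1})$, its derivative is
$$\nabla J(\theta_n)=\nabla J(\tilde\theta(t))+O(n^{-\sigma}).$$
Since $t_{n+1}\le c\log n+O(1)$, the error is $O(e^{-\Lambda t})$, where $\Lambda:=\sigma/c>N$.

Let $\vartheta_T$ be the gradient trajectory with $\vartheta_T(T)=\tilde\theta(T)$. Gronwall's inequality, applied backwards in time, gives for $t\le T$
$$|\vartheta_T(t)-\tilde\theta(t)|\le C\int_t^Te^{N(s-t)}e^{-\Lambda s}\,ds\le C'e^{-\Lambda t}.$$
The random constant $C'$ does not depend on $T$. Let $T\to\infty$ along a sequence for which $\vartheta_T(0)$ converges. The limiting trajectory has the required property. ∎

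## 4. Bounds for the growth of the actor

The estimates of this section use no mixing. In the average reward case, a single error $\delta_n$ may be large. We show that the errors are nevertheless bounded on average, along every sequence of states.

**Proposition 6.** *For the average reward algorithm, (A1) and (A2) imply (A3) with $\varepsilon=2(N+1)c$.*

*Proof.* Define
$$U(V,x):=\sum_y|V(x)-V(y)|,\qquad L(V):=\frac12\sum_xU(V,x),\qquad s(V,x):=\sum_y\operatorname{sgn}\big(V(x)-V(y)\big),$$
with $\operatorname{sgn}0=0$. The function $L$ is convex and nonnegative, and $s(V,\cdot)$ is a subgradient at $V$.

Let $D=V(x')-V(x)$. Applying convexity of the absolute value to the terms $y\ne x$, and keeping the term $y=x$, we find
$$U(V,x')-U(V,x)\ge s(V,x)D+|D|. \tag{9}$$
We use this with $V=V_{k+1}$, $x=X_k$ and $x'=X_{k+1}$. In that case,
$$|D-\delta_k|\le1+\alpha_k|\delta_k|,\qquad |U(V_{k+1},X_k)-U(V_k,X_k)|\le N\alpha_k|\delta_k|,$$
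and the subgradient inequality reads
$$L(V_{k+1})-L(V_k)\le\alpha_k\delta_k\,s(V_{k+1},X_k).$$
Writing $U_k:=U(V_k,X_k)$, we deduce from (9) that
$$\alpha_k|\delta_k|\le\alpha_k(U_{k+1}-U_k)+L(V_k)-L(V_{k+1})+(N+1)\alpha_k+(2N+1)\alpha_k^2|\delta_k|.$$

For large $k$, the last term is at most half of the left side. By (7), $U_k=O(k^{1-\eta})$. As $\eta>1/2$, summation by parts shows that the partial sums of $\alpha_k(U_{k+1}-U_k)$ are bounded. Consequently,
$$\sum_{k\le n}\alpha_k\big(|\delta_k|-2(N+1)\big)\le C$$
for a deterministic $C$. Abel summation against the decreasing weights $1/(k\alpha_k)$ gives
$$\sum_{k\le n}\frac{|\delta_k|}k\le2(N+1)\log n+C'.$$
The claim follows because $\|\theta_{k+1}-\theta_k\|_\infty\le\beta_k|\delta_k|$. ∎

In the discounted case, $V_n\in[0,H]^{\mathbb X}$ and $|\delta_n|\le H$ for all $n$. Here the growth bound is an additive drift inequality for $e^{-\theta}$, of the type used in [23, Section 4]. Related potentials appear for bandits in [5]. The observation that conserved row sums force exploration is due to [17, 22]. Set
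$$\omega_n(x):=\frac{\beta_n\mathbf 1\{X_n=x\}}{Z_{\theta_n}(x)}.$$
Let $\hat{\mathcal A}_n(x,a)$ be $r(x,a)+\gamma\sum_yp(y|x,a)V_n(y)$ minus its mean under $\pi_{\theta_n}(\cdot|x)$.

**Lemma 7.** *Consider the discounted algorithm, with $(\beta_n)$ nonincreasing and $\sum_n\beta_n=\infty$. Then*
$$\mathbb E_ne^{-\theta_{n+1}(x,a)}\le e^{-\theta_n(x,a)}+\omega_n(x)\big(C\beta_n-\hat{\mathcal A}_n(x,a)\big), \tag{10}$$
*and almost surely $\sum_n\omega_n(x)=\infty$ for every $x$.*

*Proof.* On $\{X_n=x\}$,
$$\mathbb E_n[\delta_n\psi_n(x,a)]=\pi_{\theta_n}(a|x)\hat{\mathcal A}_n(x,a),\qquad \mathbb E_n\psi_n(x,a)^2\le\pi_{\theta_n}(a|x).$$
Also $e^{-\theta(x,a)}\pi_\theta(a|x)=1/Z_\theta(x)$. So (10) follows from the inequality $e^{-u}\le1-u+Cu^2$, valid for bounded $u$.

Let $T(x):=\sum_n\beta_n\mathbf 1\{X_n=x\}$. The implications below hold almost surely, by Theorem 15 in Appendix B.

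If $\sum_n\omega_n(x)<\infty$, then (10) shows that the row $\theta_n(x,\cdot)$ is bounded below. It is therefore bounded, and so $T(x)<\infty$.

If $\sum_n\beta_n\mathbf 1\{X_n=x\}\pi_{\theta_n}(a|x)<\infty$, then $\theta_n(x,a)$ converges, because $\mathbb E_n|\psi_n(x,a)|\le2\pi_{\theta_n}(a|x)\mathbf 1\{X_n=x\}$. Multiplying the terms of the series by $e^{-\theta_n(x,a)}$ gives $\sum_n\omega_n(x)<\infty$.

Thus $T(x)=\infty$ makes both series diverge, for every $a$. It follows that $\sum_n\beta_n\mathbf 1\{X_{n+1}=y\}=\infty$ for each successor $y$ of $x$. Since $\sum_n(\beta_n-\beta_{n+1})<\infty$, this means $T(y)=\infty$. Some state has $T(x)=\infty$, and the model is communicating, so every state does. ∎

## 5. Global convergence of the gradient flow

We return to the average reward and introduce a condition on the gains.

- **(G)** If $f,f'\in\Pi$ and $J_*<\rho_f=\rho_{f'}<J^*$, then $\mathbb X_f\cap\mathbb X_{f'}\ne\emptyset$.

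Call the model *unichain* if every deterministic policy has one recurrent class. Then (G) holds for all rewards, since two disjoint classes could be combined into a policy with two recurrent classes. In any communicating model, (G) holds when $r$ lies outside the finitely many hyperplanes $\{r\cdot(\nu_f-\nu_{f'})=0\}$ with $\nu_f\ne\nu_{f'}$.

**Theorem 8.** *Suppose $J_*<J^*$, and let $\theta(t)$ solve $\dot\theta=\nabla J(\theta)$. Then $J(\theta(t))$ increases to a limit $\rho\in\{\rho_f:f\in\Pi\}$, and $\rho-J(\theta(t))\asymp1/t$. If (G) holds, then $\rho=J^*$.*

The proof uses three lemmas. We normalise the row sums to zero and drop $\theta(t)$ from the notation. All estimates are for large $t$, and $\asymp$ means equality up to positive constants, which may depend on the trajectory. Put
$$g:=\nabla J,\qquad \rho:=\lim_{t\to\infty}J,\qquad \Delta:=\rho-J,\qquad m:=\sum_{f:\rho_f\ne\rho}q(f)>0.$$

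**Lemma 9.** *We have $|g|\asymp m\asymp\Delta\asymp1/t$, and*
$$\theta\cdot g=\Delta\big(\log(1/\Delta)+O(1)\big). \tag{11}$$

*Proof.* Since $\Delta=\sum_fq(f)(\rho-\rho_f)$, Lemma 1 gives $\Delta\le m$ and $|g|\le Cm$. In the other direction, $q(f)\nu_f\le\mu$, so (4) and (5) yield
$$q(f)|\rho_f-J|=|q(f)\nu_f\cdot\mathcal A|\le\sum_{x,a}|g(x,a)|.$$
If $\rho_f\ne\rho$, then $|\rho_f-J|$ is eventually bounded away from zero. Hence $|g|\asymp m$.

As $\log m$ is Lipschitz in $\theta$, we have $|\dot m|\le Cm^2$. Thus $1/m(t+s)\le1/m(t)+Cs$, and
$$\Delta(t)=\int_t^\infty|g|^2\ge c_1\int_0^\infty\frac{ds}{(1/m(t)+Cs)^2}=\frac{c_1m(t)}C.$$
So $\Delta\asymp m$. Finally, $\frac d{dt}\Delta^{-1}=|g|^2/\Delta^2\asymp1$, which gives $\Delta\asymp1/t$.

To prove (11), note that $\sum_fq(f)(\rho_f-J)=0$. Lemma 1 therefore gives
$$\theta\cdot g=\sum_fq(f)(\rho_f-J)\big(\log q(f)-\log W_f\big).$$
The terms containing $\log W_f$ contribute $O(\Delta)$, and so do the terms with $\rho_f=\rho$. For the remaining $f$, we have $q(f)\log q(f)=q(f)\log m+O(m)$. Since
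$$\sum_{f:\rho_f\ne\rho}q(f)(\rho_f-J)=-(1-m)\Delta,$$
we obtain (11). ∎

The next lemma shows that the frequency of each state–action pair has a decay exponent, and that no exponent exceeds one. Its first step follows the normalised margin argument of Lyu and Li [16].

**Lemma 10.** *There is $\ell^*\in[0,1]^{\mathbb X\times\mathbb A}$ such that $\mu(x,a)=t^{-\ell^*(x,a)+o(1)}$.*

*Proof.* Define
$$G:=\log(1/\Delta)=\log t+O(1),\qquad v:=g/\Delta,\qquad z:=\theta/G,\qquad \ell:=-(\log\mu)/G.$$
Lemma 9 gives $|v|\asymp1$, $|\theta|=O(G)$ and $z\cdot v=1+O(1/G)$. In particular, $z$ and $\ell$ are bounded. Since the row sums of $\theta$ vanish,
$$z(x,a)=\frac1K\sum_b\ell(x,b)-\ell(x,a). \tag{12}$$

*Step 1: the gradient aligns with $\theta$.* Use $s=\log G$ as the time variable, so that $ds/dt=\Delta|v|^2/G$. Then $d\ell/ds$ is bounded, and direct differentiation gives
$$\frac{dz}{ds}=\frac v{|v|^2}-z,\qquad \frac{d|z|^2}{ds}=-2\Big|\frac{dz}{ds}\Big|^2+\frac{2(1-z\cdot v)}{|v|^2}.$$
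The last term is $O(e^{-s})$. Hence $\int^\infty|dz/ds|^2\,ds<\infty$.

Let $\ell^*$ be any limit point of $\ell$, and let $z^*$ correspond to it through (12). Take times along which $\ell\to\ell^*$. Shifting them by $o(1)$ in the variable $s$, we can also arrange that $dz/ds\to0$. Along the new sequence,
$$\ell\to\ell^*,\qquad v/|v|^2\to z^*. \tag{13}$$

*Step 2: sums over level sets.* We work along this sequence, and write $i$ for a pair $(x,a)$. Fix $L>0$ different from $1$ and from all values of $\ell^*$. Set
$$\Pi_L:=\{f:q(f)\ge\Delta^L\},\qquad \nu:=\sum_{f\in\Pi_L}q(f)\nu_f.$$
Then $0\le\mu-\nu\le C\Delta^L$, so $\nu(i)/\mu(i)\to1$ if $\ell^*(i)<L$. If $\ell^*(i)>L$, then $\mu(i)=o(\Delta^L)$, which forces $\nu(i)=0$ eventually. By (4) and (5),
$$\sum_{i:\ell^*(i)<L}v(i)=\frac{\nu\cdot\mathcal A}\Delta+o(1)=\frac1\Delta\sum_{f\in\Pi_L}q(f)(\rho_f-J)+o(1).$$
If $L<1$, then eventually every $f\in\Pi_L$ has $\rho_f=\rho$, because $m=O(\Delta)$. The right side then tends to $1$. If $L>1$, it tends to $0$, because the sum over all of $\Pi$ vanishes.

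Subtracting these limits for nearby values of $L$ and using (13), we see that $z^*$ sums to zero over each level set $\{\ell^*=u\}$ with $u\notin\{0,1\}$. Define
$$\mathcal E(w,w'):=\frac1{2K}\sum_{x,a,b}\big(w(x,a)-w(x,b)\big)\big(w'(x,a)-w'(x,b)\big).$$
By (12), $\mathcal E(\ell^*,w')=-z^*\cdot w'$. Therefore
$$\mathcal E(\ell^*,\chi\circ\ell^*)=0\quad\text{for every }\chi:\mathbb R\to\mathbb R\text{ with }\chi(0)=\chi(1)=0. \tag{14}$$

*Step 3: connectedness.* We claim that if $\chi(0)=0$ and $w=\chi\circ\ell^*$ satisfies $\mathcal E(w,w)=0$, then $w=0$.

Such a $w$ depends only on the state. If it is not constant, let $B\subset\mathbb X$ be one of its level sets. By stationarity,
$$\sum_{x\in B,\,a}\mu(x,a)p(B^c|x,a)=\sum_{x\notin B,\,a}\mu(x,a)p(B|x,a)>0.$$
Comparing the leading exponents of the two sides gives $\ell^*(x,a)=\ell^*(x',a')$ for some $x\in B$ and $x'\notin B$. This contradicts the choice of $B$. So $w$ is constant, and it is zero because $\min\ell^*=0$.

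*Step 4: conclusion.* Take $\chi(u)=(u-1)^+$ and $w=\chi\circ\ell^*$. Since $\chi$ is nondecreasing and $1$-Lipschitz, $\mathcal E(w,w)\le\mathcal E(\ell^*,w)=0$. Step 3 gives $\ell^*\le1$.

Now suppose that two limit points $\ell^*$ and $\ell^{**}$ induce the same partition into level sets, and equal $0$ and $1$ on the same sets. Their difference $w$ is an admissible test function in (14) for both of them. Hence $\mathcal E(w,w)=0$, and $w=0$ by Step 3. It follows that $\ell$ has only finitely many limit points. The limit set of a bounded continuous path is connected, so $\ell$ converges. ∎

Fix a state $x_0$ with $\min_a\ell^*(x_0,a)=0$, so that $d(x_0)=t^{-o(1)}$. Let $\tau(x)$ be the mean hitting time of $x_0$ from $x$ under $P_{\theta(t)}$.

**Lemma 11.** *If (G) holds and $\rho<J^*$, then $\max_x\tau(x)\le t^{1/2+o(1)}$.*

*Proof.* Fix $y\ne x_0$, and let $u(x)$ be the probability of reaching $y$ before $x_0$, starting from $x$. Then $\mathcal D(u)/d(y)$ is the probability that the chain started at $y$ reaches $x_0$ before returning to $y$. So, from any starting point, the mean number of visits to $y$ before $x_0$ is at most $d(y)/\mathcal D(u)$.

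Suppose that $y$ and $x_0$ are joined by a path whose edges all have flux $d(x)P(x,x')\ge b$. The Cauchy–Schwarz inequality gives $\mathcal D(u)\ge b/(2N)$. The mean number of visits is thus at most $2Nd(y)/b$.

If $d(y)\le t^{-1/2}$, we take any path. Lemma 10 allows $b=t^{-1-o(1)}$, which gives the bound $t^{1/2+o(1)}$.

If $d(y)>t^{-1/2}$, Lemma 1 provides $f,f_0\in\Pi$ with
$$y\in\mathbb X_f,\quad q(f)\ge d(y)/|\Pi|,\qquad x_0\in\mathbb X_{f_0},\quad q(f_0)\ge d(x_0)/|\Pi|.$$
Both weights exceed $m\asymp1/t$, so $\rho_f=\rho_{f_0}=\rho$. Also $\rho\ge J(\theta(0))>J_*$. By (G), the two recurrent classes intersect. A path through their intersection has $b\ge c_1\min\{d(y),d(x_0)\}$, which gives the bound $t^{o(1)}$.

Summing over $y$ completes the proof. ∎

*Proof of Theorem 8.* The rate is in Lemma 9. Since $m\to0$, the limit $\rho$ is one of the gains. Assume now that (G) holds and that $\rho<J^*$.

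Shift the relative value so that $h(x_0)=0$, which leaves $\mathcal A$ unchanged. Differentiating the Poisson equation along the flow gives
$$\dot h(x)-P\dot h(x)=d(x)\sum_a\pi(a|x)^2\mathcal A(x,a)^2-\dot J\ge-\dot J.$$
Since $\dot h(x_0)=0$, it follows that $\dot h(x)\ge-\dot J\,\tau(x)$. This lower bound is integrable by Lemma 11, because $\dot J=|g|^2=O(t^{-2})$. Hence each $h(x)$ has a limit in $(-\infty,\infty]$.

Let $B$ be the set of states where this limit is finite. It contains $x_0$. For $x\in B$, each $\mathcal A(x,a)$ is bounded below and has a limit $\mathcal A_\infty(x,a)\in(-\infty,\infty]$. With $\omega(x):=d(x)/Z(x)$, formula (5) reads
$$\frac d{dt}e^{-\theta(x,a)}=-\omega(x)\mathcal A(x,a). \tag{15}$$
Each $x\in B$ is therefore of one of two types.

(i) $\int^\infty\omega(x)\,dt<\infty$. By (15), the row $\theta(x,\cdot)$ is bounded below, hence bounded. Thus $\int^\infty d(x)\,dt<\infty$, and $\pi(\cdot|x)$ is bounded away from zero. Since $\sum_a\pi(a|x)\mathcal A(x,a)=0$, all the limits $\mathcal A_\infty(x,a)$ are finite.

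(ii) $\int^\infty\omega(x)\,dt=\infty$. Since $e^{-\theta(x,a)}>0$, (15) forces $\mathcal A_\infty(x,a)\le0$ for every $a$.

In both cases $\mathcal A_\infty(x,\cdot)$ is finite, so every successor of $x$ belongs to $B$. Hence $B=\mathbb X$.

If $x$ is of type (ii), then (15) also gives
$$\mu(x,a)=\omega(x)e^{\theta(x,a)}\ge\frac{\omega(x)}{C+C\int_0^t\omega(x)\,ds},$$
and the right side has infinite integral. Every successor $y$ of $x$ thus has $\int^\infty d(y)\,dt=\infty$, and is again of type (ii). At least one state is of type (ii), because $\sum_xd(x)=1$. So all states are, and $\mathcal A_\infty\le0$.

Applying (4) to an optimal $f\in\Pi$, we obtain $J^*-\rho=\nu_f\cdot\mathcal A_\infty\le0$. This is a contradiction. ∎

## 6. Optimality results for the actor–critic algorithm

**Theorem 12.** *There is $c_0=c_0(N,\eta)>0$ with the following property. Run the average reward algorithm in a communicating model satisfying (G), with step sizes satisfying (A1) and (A2) for some $c<c_0$. Then, almost surely,*
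$$J(\theta_n)\to J^*\qquad\text{and}\qquad\frac1n\sum_{k=1}^nR_{k+1}\to J^*.$$
*If $J_*<J^*$, then also $J^*-J(\theta_n)\asymp1/t_n$, with random constants. Without (G), these conclusions hold with the limit $J^*$ replaced by the gain of a possibly random policy in $\Pi$.*

*Proof.* Take
$$c_0:=\min\Big\{\frac{\varepsilon_0}{2(N+1)},\frac{1-\eta}{4N}\Big\}.$$
By Proposition 6, Theorem 3 applies. Since $J$ is Lipschitz, $J(\theta_n)=J(\vartheta(t_n))+O(e^{-t_n})$ for a gradient trajectory $\vartheta$. If $J_*=J^*$, then $J$ is constant. Otherwise, Theorem 8 gives the limit and the rate. The statement about the collected rewards follows from (6). ∎

For example, the choice $\alpha_n=n^{-2/3}$ and $\beta_n=1/(n\log(n+1))$ is admissible for every $N$.

In the discounted case the values are bounded, and the averaging step can be replaced by a pathwise form of the on-policy contraction inequality of Tsitsiklis and Van Roy [25]. This permits much more general step sizes. In particular, $\beta_n$ may be proportional to $\alpha_n$, a regime studied under uniform mixing in [19]. Let $v_\theta:=(I-\gamma P_\theta)^{-1}r_\theta$, and let $v^*$ be the optimal discounted value.

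**Theorem 13.** *Run the discounted algorithm in any communicating model. Suppose that $(\alpha_n)$ and $(\beta_n)$ are nonincreasing, and that*
$$\sum_n\alpha_n^2<\infty,\qquad\sum_n\beta_n=\infty,\qquad\beta_n\le\frac{(1-\gamma)^3}{4N}\,\alpha_n\quad\text{for large }n.$$
*Then $v_{\theta_n}\to v^*$ and $V_n\to v^*$ almost surely.*

*Proof.* Put $v_n:=v_{\theta_n}$ and $e_n:=V_n-v_n$, so that $\|e_n\|_\infty\le H$. Define
$$s_n:=e_n(X_n)^2,\qquad s_n':=\mathbb E_n\,e_n(X_{n+1})^2.$$
The mean actor direction splits as $\mathbb E_n[\delta_n\psi_n]=g_n+\tilde g_n$, where
$$g_n:=\mathbb E_n\big[(R_{n+1}+\gamma v_n(X_{n+1}))\psi_n\big],\qquad\tilde g_n:=\gamma\,\mathbb E_n[e_n(X_{n+1})\psi_n].$$
Let $u_n:=g_n\cdot(g_n+\tilde g_n)$. Since $|\psi_n|^2\le2$, its negative part satisfies $u_n^-\le|\tilde g_n|^2/4\le s_n'/2$.

The matrix $\Gamma_n:=(I-\gamma P_{\theta_n})^{-1}$ has entries in $[0,H]$. Differentiating the Bellman equation shows that the gradient of $v_\theta(x)$ with respect to row $X_n$, at $\theta_n$, is $\Gamma_n(x,X_n)g_n$. The first two derivatives of $v_\theta$ are bounded. Hence
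$$\mathbb E_nv_{n+1}(x)-v_n(x)=\beta_n\Gamma_n(x,X_n)u_n+O(\beta_n^2). \tag{16}$$

Set $\zeta_n:=\beta_nu_n\sum_x\Gamma_n(x,X_n)$, so that $\zeta_n^-\le NH\beta_ns_n'/2$. Since $\mathbb E_n\delta_n=\gamma\mathbb E_ne_n(X_{n+1})-e_n(X_n)$, we have
$$\mathbb E_n|e_{n+1}|^2-|e_n|^2\le\alpha_n\big(\gamma s_n'-(2-\gamma)s_n\big)+2H|\zeta_n|+O(\alpha_n^2).$$
Also $|e_{n+1}-e_n|=O(\alpha_n)$, so
$$\mathbb E_n[\alpha_{n+1}s_{n+1}]=\alpha_ns_n'+O(\epsilon_n),\qquad \epsilon_n:=\alpha_n^2+\alpha_n-\alpha_{n+1}.$$
The sequence $(\epsilon_n)$ is summable. Consider the nonnegative process
$$\Phi_n:=|e_n|^2+2H\sum_x\big(H-v_n(x)\big)+H^2-\alpha_ns_n.$$
Combining these estimates with (16) gives, for large $n$,
$$\begin{aligned}
\mathbb E_n\Phi_{n+1}-\Phi_n&\le-(1-\gamma)\alpha_n(s_n+s_n')+4H\zeta_n^-+O(\epsilon_n)\\
&\le-\tfrac12(1-\gamma)\alpha_n(s_n+s_n')+O(\epsilon_n).
\end{aligned}$$
By Theorem 15, $\sum_n\alpha_n(s_n+s_n')<\infty$ almost surely.

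In particular, $\sum_n\beta_nu_n^-<\infty$. Apply Theorem 15 to $H-v_n(x)$, using (16). It shows that $v_n(x)$ has a limit $v_\infty(x)$, and that $\sum_n\beta_n\Gamma_n(x,X_n)|u_n|<\infty$. Next,
$$\mathbb E_ne_{n+1}(x)^2\le e_n(x)^2+\alpha_n(s_n+s_n')+2H\beta_n\Gamma_n(x,X_n)|u_n|+O(\alpha_n^2),$$
so $e_n(x)^2$ converges as well. Lemma 7 implies $\sum_n\alpha_n\mathbf 1\{X_n=x\}=\infty$, whereas $\sum_n\alpha_n\mathbf 1\{X_n=x\}e_n(x)^2<\infty$. Therefore $e_n\to0$, and
$$\hat{\mathcal A}_n(x,a)\to r(x,a)+\gamma\sum_yp(y|x,a)v_\infty(y)-v_\infty(x).$$

On the event that this limit is positive, (10) and Theorem 15 give $\sum_n\omega_n(x)<\infty$. By Lemma 7, that event is null. Thus $v_\infty$ is a supersolution of the Bellman optimality equation, and so $v_\infty\ge v^*$. The reverse inequality holds because $v_n\le v^*$. ∎

**Remark 14.** We do not know whether Theorem 12 remains true without (G), or for larger actor steps. Condition (G) enters only through Lemma 11. Both theorems are asymptotic, and neither bounds the time needed to approach the opt## Appendix A. Proofs of Lemmas 1 and 2

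We use the Markov chain tree theorem [2] in the following form. For a finite stochastic matrix $P$, let $w(x)$ be the sum, over all spanning trees directed towards $x$, of the products of the edge probabilities. Then $w\ne0$ exactly when $P$ has a single recurrent class. In that case, the stationary law is proportional to $w$.

*Proof of Lemma 1.* Apply the theorem to $P_\theta$ and multiply by $\pi_\theta(a|x)$. Expand each edge probability as $P_\theta(y,y')=\sum_b\pi_\theta(b|y)p(y'|y,b)$. Every resulting term selects exactly one action at each state. Hence
$$\mu_\theta(x,a)\propto\sum_fe^{\theta\cdot f}\,\mathbf 1\{f(x)=a\}\,w_f(x),$$
where $w_f$ denotes the tree weights of the deterministic policy $f$. This is the claimed formula, with $W_f=\sum_xw_f(x)$.

Let $\bar f:=\sum_fq_\theta(f)f$. Then $\nabla\log q_\theta(f)=f-\bar f$ is bounded. This gives the two Lipschitz claims and the formula for $\nabla J$. Differentiating once more,
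$$\nabla^2J=\sum_fq_\theta(f)(\rho_f-J)(f-\bar f)(f-\bar f)^T.$$
Its norm is at most $\sum_fq_\theta(f)|f|^2=N$. ∎

*Proof of Lemma 2.* By Lemma 1, $\mu_\theta\ge e^{-2NM}\mu_0$. Hence $\mathcal D_\theta\ge e^{-2NM}\mathcal D_0$, and $\mathcal D_0$ is positive definite on vectors with zero sum. This proves the first bound.

For $u=\mathcal G_\theta\varphi$, we have
$$\mathcal D_\theta(u)=d_\theta\big(u\,(\varphi-d_\theta(\varphi))\big)\le2|u||\varphi|,$$
which gives the second bound. The third follows from the identity
$$\mathcal G_\theta-\mathcal G_{\theta'}=\mathcal G_\theta(P_\theta-P_{\theta'})\mathcal G_{\theta'}$$
and the Lipschitz continuity of $\theta\mapsto P_\theta$. ∎

## Appendix B. Two martingale results

**Theorem 15.** *(a) (Robbins and Siegmund [21].) Let $Y_n,a_n,b_n$ be nonnegative and adapted, with $\mathbb E_nY_{n+1}\le Y_n+a_n-b_n$. Almost surely on $\{\sum_na_n<\infty\}$, the sequence $Y_n$ has a finite limit and $\sum_nb_n<\infty$.*

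*(b) (Conditional Borel–Cantelli lemma [8].) If $Y_n$ are adapted, nonnegative and uniformly bounded, then the events $\{\sum_nY_{n+1}<\infty\}$ and $\{\sum_n\mathbb E_nY_{n+1}<\infty\}$ agree almost surely.*
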